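\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title[Bifurcation from infinity by penalization]{Bifurcation from infinity at eigenvalues of any multiplicity: a short proof by penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kryszewski and Szulkin on bifurcation from infinity for potential operators which are asymptotically linear in the sense of Hadamard. The parameter is replaced by an explicit function of the norm, and the solutions are obtained from the finite-dimensional saddle point theorem. Neither Morse theory nor the Conley index is used. The proof also removes the Palais--Smale hypothesis from the abstract theorem, and the boundedness and resonance conditions from its application to the Schr\"odinger equation.
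\end{abstract}

\maketitle

\section{Introduction}

This paper is about large solutions of the equation
\begin{equation}\label{se}
-\Delta u+V(x)u=\lambda u+f(x,u),\quad u\in H^2(\R^N),
\end{equation}
in which $V$ is bounded and $f(x,s)/s$ has a bounded limit $m(x)$ as $|s|\to\infty$. It is a special case of
\begin{equation}\label{oe}
Lu=\lambda u+N(u),\quad u\in D(L).
\end{equation}
Here and throughout, $E$ is a real Hilbert space, $L:D(L)\subset E\to E$ is selfadjoint and $N:E\to E$ is continuous. A number $\lambda_0$ is an \emph{asymptotic bifurcation point} if there are solutions $(u_n,\lambda_n)$ with $\lambda_n\to\lambda_0$ and $\|u_n\|\to\infty$.

For gradient $k$-set contractions which are asymptotically linear in the sense of Fr\'echet, asymptotic bifurcation at eigenvalues of arbitrary multiplicity goes back to Toland \cite{to} and to Dias and Hern\'andez \cite{dh}. The nonlinearity in \eqref{se}, however, is in general asymptotically linear only in the weaker sense of Hadamard \cite{st1}. In that setting Stuart \cite{st} proved bifurcation at eigenvalues of odd multiplicity lying far enough from the essential spectrum. Kryszewski and Szulkin \cite{ks} weakened his distance condition. In their main abstract result \cite[Theorem 1.2]{ks} they allowed any finite multiplicity, provided that $N$ is a gradient and that a reduced functional satisfies the Palais--Smale condition at $\lambda=\lambda_0$. Later, \'Cwiszewski and Kryszewski \cite{ck} and Li and Wang \cite{lw} studied \eqref{se}, under different hypotheses, by means of the Conley index of a parabolic semiflow. For even multiplicity they assume conditions of Landesman--Lazer or strong resonance type.

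The proof in \cite{ks} compares critical groups on the two sides of $\lambda_0$. It requires the construction of Gromoll--Meyer pairs, the independence of their cohomology of the pair chosen, and a continuation theorem. Since the continuation passes through the resonant value $\lambda_0$, compactness is needed there. For \eqref{se} this is handled using the spectral theory of Schr\"odinger operators in $L^\infty$, exponential decay of eigenfunctions and unique continuation. The proof below uses none of these tools. It rests on the spectral theorem, the contraction principle and the saddle point theorem in finite dimensions, whose proof by the Brouwer degree we include.

The main result is \cite[Theorem 1.2]{ks} with the Palais--Smale hypothesis deleted. For $N'(\infty)$ and $\Lip_\infty$, see Definition \ref{def}.

\begin{theorem}\label{main}
Assume that
\begin{itemize}
\item[(i)] $N=\nabla\psi$ for some $\psi\in C^1(E,\R)$;
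\item[(ii)] $N$ is $H$-asymptotically linear, with selfadjoint $N'(\infty)$;
\item[(iii)] $\lambda_0$ is an isolated eigenvalue of $L-N'(\infty)$, its multiplicity is finite, and
\[
\Lip_\infty(N-N'(\infty))<\dist\big(\lambda_0,\sigma_e(L-N'(\infty))\big).
\]
\end{itemize}
Then \eqref{oe} has solutions $(u_n,\lambda_n)$ with $\lambda_n\to\lambda_0$ and $\|u_n\|\to\infty$.
\end{theorem}

To describe the idea, let $\lambda_0=0$ and $N'(\infty)=0$. We look for a solution in the form
\[
u=nv,\qquad \lambda=\mu(v):=\delta\Big(1-\frac{2}{\sqrt{1+\|v\|^2}}\Big),
\]
where $\delta>0$ is small and fixed and $n$ is large. Then \eqref{oe} becomes
\begin{equation}\label{pe}
Lv=\mu(v)v+N(nv)/n.
\end{equation}
This equation is still variational, and it is not resonant at infinity, because $\mu(v)$ tends to $\delta\notin\sigma(L)$. This is why no compactness hypothesis is needed. If the last term is dropped, the nonzero solutions form a sphere in $\ker L$ on which $\mu=0$, and they lie at a saddle point level. After a finite-dimensional reduction the last term is a $C^1$-small perturbation of the functional, so a solution survives near the sphere.

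The ingredients have earlier sources. The reduction is that of \cite[Section 3]{ks}, a variant of the saddle point reduction of Amann \cite{a}; we prove what we need. Finding $\lambda$ as the multiplier of a norm constraint is the classical approach to variational bifurcation \cite{kr,bo,ma}. Such a constraint is replaced by a penalty in, for example, \cite{bes}, and perturbation from a manifold of critical points is a standard method, see \cite{ace}. What appears to be new is the use of \eqref{pe} in this problem and the resulting removal of hypotheses.

When the multiplicity is odd, (i) can be omitted and more can be said. The next statement is \cite[Theorem 1.1]{ks}. It is not used for Theorem \ref{main}. We include it for completeness, with essentially the degree argument of \cite{ks}.

\begin{theorem}\label{odd}
Assume (ii) and (iii), and let the multiplicity of $\lambda_0$ be odd. Then some closed connected set $\Gamma\subset E\times\R$ of solutions of \eqref{oe} contains a sequence $(u_n,\lambda_n)$ with $\lambda_n\to\lambda_0$ and $\|u_n\|\to\infty$.
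\end{theorem}

For equation \eqref{se} the hypotheses on $f$ are the following.
\begin{itemize}
\item[$(f_1)$] $f:\R^N\times\R\to\R$ is a Carath\'eodory function, and $|f(x,s)|\le\alpha(x)+C|s|$ with $\alpha\in L^2(\R^N)$ and a constant $C$.
\item[$(f_2)$] $f(x,\cdot)$ is Lipschitz continuous, uniformly in $x$.
\item[$(f_3)$] $f(x,s)/s\to m(x)$ as $|s|\to\infty$, where $m\in L^\infty(\R^N)$.
\end{itemize}
We put $g(x,s):=f(x,s)-m(x)s$ and write $\Lip(g)$ for the least common Lipschitz constant of the functions $g(x,\cdot)$.

\begin{theorem}\label{schr}
Let $V\in L^\infty(\R^N)$ and let $(f_1)$--$(f_3)$ hold. Every isolated eigenvalue $\lambda_0$ of $-\Delta+V-m$ which has finite multiplicity and satisfies
\[
\Lip(g)<\dist\big(\lambda_0,\sigma_e(-\Delta+V-m)\big)
\]
is an asymptotic bifurcation point for \eqref{se}. If the multiplicity is odd, the bifurcating sequence can be taken in a closed connected set of solutions.
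\end{theorem}

This contains Theorems 1.3 and 1.4 of \cite{ks}. The latter requires in addition that $g$ be bounded and satisfy a Landesman--Lazer or a strong resonance condition. Those assumptions exclude, for instance, $g=\eps\sin s$ and $g=\eps\log(1+s^2)$, both of which are allowed here for small $\eps$.

Section \ref{prel} recalls the definitions and the saddle point theorem. In Section \ref{red} we reduce \eqref{pe} to finite dimensions and identify its limit as $n\to\infty$. The abstract theorems are proved in Section \ref{proofs}, and Theorem \ref{schr} in Section \ref{appl}.

\medskip
\noindent\textbf{Notation.} We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $E$. The essential spectrum $\sigma_e(L)$ is what remains of $\sigma(L)$ after the isolated eigenvalues of finite multiplicity are removed. The distance to the empty set is $+\infty$, and $\deg$ is the Brouwer degree.

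\section{Preliminaries}\label{prel}

We use the terminology of \cite{st1,ks}.

\begin{definition}\label{def}
The map $N$ is \emph{$H$-asymptotically linear} if there is a bounded linear operator $N'(\infty)$ such that $N(t_nu_n)/t_n\to N'(\infty)u$ whenever $t_n\in\R$, $u_n\to u$ and $\|t_nu_n\|\to\infty$. By $\Lip_\infty(N)$ we mean the limit, as $R\to\infty$, of the least Lipschitz constant of $N$ on $\{u:\|u\|\ge R\}$.
\end{definition}

The following is a finite-dimensional case of Rabinowitz's saddle point theorem \cite[Theorem 4.6]{ra}, with its usual proof.

\begin{lemma}\label{saddle}
Let $Z=Y\oplus Z^+$ be a Euclidean space, $Y\ne\{0\}$ and $e\in Y$. Let $J:Z\to\R$ have a locally Lipschitz gradient. Suppose that $\|\nabla J(z)\|\to\infty$ as $\|z\|\to\infty$, that $J(y)\to-\infty$ as $\|y\|\to\infty$ in $Y$, and that $b:=\inf_{e+Z^+}J>-\infty$. Then $J$ has a critical point $z$ with $J(z)\ge b$.
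\end{lemma}

\begin{proof}
If not, $\|\nabla J\|\ge\kappa>0$ on $\{J\ge b\}$. Along the flow $\eta_t$ of $-\nabla J/(1+\|\nabla J\|)$ the function $J$ does not increase, and it decreases at a rate of at least $\kappa^2/(1+\kappa)$ as long as $J\ge b$. Take an open ball $D\subset Y$ centered at $e$ with $J<b$ on $\partial D$. Let $\pi$ be the projection onto $Y$ along $Z^+$, so that $\pi z=e$ implies $J(z)\ge b$. Then $\pi\eta_t\ne e$ on $\partial D$ for all $t\ge0$, and on all of $\overline D$ for large $t$. Thus $\deg(\pi\eta_t,D,e)$ is independent of $t$, equals $1$ for $t=0$ and equals $0$ for large $t$, a contradiction.
\end{proof}

\section{The penalized problem and its reduction}\label{red}

Assume (ii) and (iii), and let $B:=N'(\infty)$. Replace $L$, $N$, $\lambda$ by $L-B-\lambda_0I$, $N-B$, $\lambda-\lambda_0$ and, if (i) holds, $\psi(u)$ by $\psi(u)-\frac12\la Bu,u\ra$. We may thus suppose that $\lambda_0=0$ and $N'(\infty)=0$. Choose $\beta$ and $d$ with
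\[
\Lip_\infty(N)<\beta<d<\dist(0,\sigma_e(L)),
\]
then $R>0$ such that $N$ is $\beta$-Lipschitz on $\{\|u\|\ge R\}$, and finally $\delta>0$ such that
\begin{equation}\label{delta}
k:=\beta+\delta<d,\qquad \sigma(L)\cap[-\delta,\delta]=\{0\}.
\end{equation}
Let $Z\subset D(L)$ be the spectral subspace of $L$ for $[-d,d]$. It has finite dimension. Let $P$ be the orthogonal projection onto $W:=Z^\perp$. By the spectral theorem, $L(Z)\subset Z$ and the restriction $L_W:W\cap D(L)\to W$ is bijective, with $\|L_W^{-1}\|\le1/d$.

The $H$-asymptotic linearity of $N$ is used only through the relation
\begin{equation}\label{small}
\|N(z)\|=o(\|z\|)\quad\text{as }\|z\|\to\infty,\ z\in Z.
\end{equation}
To see it, let $t_n:=\|z_n\|\to\infty$. Every subsequence has a further subsequence along which $z_n/t_n$ converges, and along it $N(z_n)/t_n\to0$ by Definition \ref{def}.

\begin{proposition}\label{reduction}
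Let $F:E\to E$ be $k$-Lipschitz on $\{\|u\|\ge r\}$.

\emph{(a)} For each $z\in Z$ with $\|z\|\ge r$, the equation $Lw=PF(z+w)$ has a unique solution $w=w(z)\in W\cap D(L)$. Both $w(z)$ and $Lw(z)$ are Lipschitz in $z$, and
\begin{equation}\label{west}
d\|w(z)\|\le\|Lw(z)\|\le\frac{d}{d-k}\|PF(z)\|.
\end{equation}

\emph{(b)} Suppose that $F=\nabla\Psi$ with $\Psi\in C^1(E,\R)$, and write $u=z+w(z)$. Then $\vp(z):=\frac12\la Lu,u\ra-\Psi(u)$ has, for $\|z\|>r$, the Lipschitz continuous gradient
\begin{equation}\label{grad}
\nabla\vp(z)=Lu-F(u).
\end{equation}
\end{proposition}

\begin{proof}
(a) Since $\|z+w\|\ge\|z\|\ge r$ for all $w\in W$, the map $w\mapsto L_W^{-1}PF(z+w)$ is a contraction of $W$ with constant $k/d$. Its fixed points $w=w(z)$ and $w'=w(z')$ satisfy
\[
\|Lw\|\le\|PF(z)\|+\tfrac kd\|Lw\|,\qquad
\|L(w'-w)\|\le k\|z'-z\|+\tfrac kd\|L(w'-w)\|.
\]
As $k<d$ and $\|L_W^{-1}\|\le 1/d$, the assertions follow.

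(b) Put $\xi:=z'+w(z')-u$. By (a), $\|\xi\|+\|L\xi\|=O(\|z'-z\|)$. Hence, as $z'\to z$,
\[
\vp(z')-\vp(z)=\la Lu-F(u),\xi\ra+\tfrac12\la L\xi,\xi\ra+o(\|\xi\|)
=\la Lu-F(u),z'-z\ra+o(\|z'-z\|),
\]
because $Lu-F(u)\in Z$ by the equation for $w$. This gives \eqref{grad}, and its right-hand side is Lipschitz by (a).
\end{proof}

We now introduce the penalty. For $v\in E$ let
\[
\varrho(v):=\sqrt{1+\|v\|^2},\qquad h(v):=\frac\delta2\big(\varrho(v)-2\big)^2,\qquad \mu(v):=\delta\Big(1-\frac2{\varrho(v)}\Big).
\]
Then $|\mu|\le\delta$, the gradient $\nabla\varrho(v)=v/\varrho(v)$ has norm less than $1$, and
\[
\nabla h(v)=\mu(v)v=\delta\big(v-2\nabla\varrho(v)\big).
\]
Moreover, $\la\varrho''(v)\xi,\xi\ra=\|\xi\|^2/\varrho(v)-\la v,\xi\ra^2/\varrho(v)^3$ lies between $0$ and $\|\xi\|^2$. So $\|I-2\varrho''(v)\|\le1$, and $\nabla h$ is $\delta$-Lipschitz.

The limit problem is described by
\[
q(z):=\tfrac12\la Lz,z\ra-h(z)\quad(z\in Z),\qquad S:=\{z\in\ker L:\|z\|=\sqrt3\}.
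\]
On $S$ we have $\varrho=2$ and $\mu=0$. Fix $e\in S$ and write $Z=Y\oplus Z^+$, where $Y$ and $Z^+$ correspond to the nonpositive and the positive eigenvalues of $L|_Z$. Note that $e\in Y$.

\begin{lemma}\label{model}
The function $q$ satisfies the hypotheses of Lemma \ref{saddle}, and $q\ge0$ on $e+Z^+$. Every critical point of $q$ at which $q\ge0$ belongs to $S$.
\end{lemma}

\begin{proof}
We have $\nabla q(z)=(L-\delta)z+2\delta\nabla\varrho(z)$, and $L-\delta$ is invertible on $Z$. Hence $\|\nabla q(z)\|\to\infty$ as $\|z\|\to\infty$. On $Y$ we have $q\le-h$, which tends to $-\infty$. For $z\in Z^+$, by \eqref{delta} and since $\varrho$ is $1$-Lipschitz,
\[
2q(e+z)=\la Lz,z\ra-\delta\big(\varrho(e+z)-\varrho(e)\big)^2\ge\delta\|z\|^2-\delta\|z\|^2=0.
\]
Finally, let $\nabla q(z)=0$ and $q(z)\ge0$. Then $z\ne0$, as $q(0)=-\delta/2$, and $Lz=\mu(z)z$. By \eqref{delta}, $\mu(z)=0$, so $z\in S$.
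\end{proof}

For the rest of this section assume also (i). For integers $n\ge R$ put
\[
N_n(v):=\frac{N(nv)}n,\qquad \psi_n(v):=\frac{\psi(nv)}{n^2},\qquad \Psi_n:=h+\psi_n,\qquad F_n:=\nabla\Psi_n=\nabla h+N_n.
\]
Equation \eqref{pe} reads $Lv=F_n(v)$, and $F_n$ is $k$-Lipschitz on $\{\|v\|\ge1\}$. Let $w_n$ and $\vp_n$ be given by Proposition \ref{reduction} with $\Psi=\Psi_n$ and $r=1$.

\begin{lemma}\label{conv}
$\vp_n\to q$ and $\nabla\vp_n\to\nabla q$ uniformly on $U:=\{z\in Z:1<\|z\|<2\}$.
\end{lemma}

\begin{proof}
By \eqref{small} and continuity, for each $\eps>0$ there is $C_\eps$ with $\|N(z)\|\le\eps\|z\|+C_\eps$ on $Z$, whence $\|N_n(z)\|\le\eps\|z\|+C_\eps/n$. So $N_n\to0$ uniformly on bounded subsets of $Z$, and the same is true of $\psi_n(z)=\psi(0)/n^2+\int_0^1\la N_n(tz),z\ra\,dt$.

Let $z\in U$ and $w:=w_n(z)$. Since $\nabla h(z)\in Z$, we have $PF_n(z)=PN_n(z)$. Thus \eqref{west} shows that $w$ and $Lw$ tend to $0$ uniformly on $U$. Now
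\begin{align*}
\nabla\vp_n(z)-\nabla q(z)&=Lw-N_n(z)-\big[F_n(z+w)-F_n(z)\big],\\
\vp_n(z)-q(z)&=\tfrac12\la Lw,w\ra-\psi_n(z)-\big[\Psi_n(z+w)-\Psi_n(z)\big].
\end{align*}
The segment from $z$ to $z+w$ lies in $\{\|v\|\ge1\}$. Hence the first bracket is bounded by $k\|w\|$ and the second by $(2\delta+\|N_n(z)\|+k\|w\|)\|w\|$. All terms on the right therefore tend to $0$ uniformly.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{odd}}\label{proofs}

We keep the normalization and the notation of Section \ref{red}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\chi\in C_c^\infty(U)$ equal to $1$ near $S$, and define $J_n:=q+\chi(\vp_n-q)$ on $U$ and $J_n:=q$ on $Z\setminus U$. By Lemma \ref{conv}, $J_n\to q$ and $\nabla J_n\to\nabla q$ uniformly on $Z$. Each $J_n$ has a locally Lipschitz gradient and agrees with $q$ outside a compact set. So Lemmas \ref{saddle} and \ref{model} give a critical point $z_n$ of $J_n$ with
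\[
J_n(z_n)\ge\inf_{e+Z^+}J_n\ge-\sup_Z|J_n-q|.
\]
It follows that $\nabla q(z_n)\to0$ and $\liminf q(z_n)\ge0$. By Lemma \ref{model}, $(z_n)$ is bounded and all its limit points lie in $S$, that is, $\dist(z_n,S)\to0$.

For large $n$ we thus have $J_n=\vp_n$ near $z_n$, so $\nabla\vp_n(z_n)=0$. By \eqref{grad}, $v_n:=z_n+w_n(z_n)$ solves \eqref{pe}. Hence
\[
u_n:=nv_n,\qquad\lambda_n:=\mu(v_n)
\]
solve \eqref{oe}. Since $w_n\to0$ uniformly on $U$, we have $\|v_n\|\to\sqrt3$. Therefore $\|u_n\|\to\infty$ and $\lambda_n\to0$.
\end{proof}

For Theorem \ref{odd} we use two classical facts. The first is the \v Sura-Bura theorem \cite[Chapter 13]{re}: a compact component of a locally compact metric space is contained in a compact open subset. The second is the general homotopy invariance of the degree \cite[Theorem 4.1]{am}: if $\mathcal O$ is bounded and open in $[-\delta,\delta]\times Z$ and a continuous map $T:\overline{\mathcal O}\to Z$ has no zero on the relative boundary of $\mathcal O$, then the degree $\deg(T_\lambda,\mathcal O_\lambda,0)$ on the slices does not depend on $\lambda$.

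\begin{proof}[Proof of Theorem \ref{odd}]
For $|\lambda|\le\delta$ apply Proposition \ref{reduction}(a) with $F=N+\lambda I$ and $r=R$. The fixed point $w(\lambda,z)$ is continuous in $(\lambda,z)$, because the contraction constant is uniform. With $u=z+w(\lambda,z)$, put
\[
T_\lambda(z):=Lu-\lambda u-N(u)=(L-\lambda)z-(I-P)N(u)\in Z.
\]
Since $PF(z)=PN(z)$ and $\|N(u)\|\le\|N(z)\|+\beta\|w(\lambda,z)\|$, \eqref{small} and \eqref{west} give
\begin{equation}\label{T}
T_\lambda(z)=(L-\lambda)z+o(\|z\|)\quad\text{as }\|z\|\to\infty,\text{ uniformly in }\lambda.
\end{equation}
Enlarge $R$ so that $T_{\pm\delta}(z)\ne0$ for $\|z\|\ge R$, and extend $T$ continuously to $[-\delta,\delta]\times Z$. Let $\overline B_R:=\{z\in Z:\|z\|\le R\}$. By \eqref{T} and excision, the degree of $T_{\pm\delta}$ on any bounded open set containing $\overline B_R$ is $\sign\det(L\mp\delta)|_Z$. These two signs differ, since $\dim\ker L$ is odd.

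Suppose that all components of $\Sigma:=\{(\lambda,z):|\lambda|\le\delta,\ \|z\|\ge R,\ T_\lambda(z)=0\}$ are bounded. Then finitely many compact, relatively open subsets of $\Sigma$ cover $\Sigma\cap\{\|z\|=R\}$. Let $K$ be their union. The compact set $A:=K\cup([-\delta,\delta]\times\overline B_R)$ is disjoint from the closed set $\Sigma\setminus K$, and every zero of $T$ lies in one of the two. So $T$ has no zero on the boundary of a small neighbourhood of $A$ in $[-\delta,\delta]\times Z$. The two degrees are then equal, a contradiction.

Thus $\Sigma$ has an unbounded component. Its image $\Gamma$ under $(\lambda,z)\mapsto(z+w(\lambda,z),\lambda)$ consists of solutions of \eqref{oe}. It is closed and connected, being the graph of a continuous map over a closed connected set. If $(\lambda_n,z_n)$ lie in the component and $\|z_n\|\to\infty$, then $\dist(\lambda_n,\sigma(L))\to0$ by \eqref{T}, and so $\lambda_n\to0$ by \eqref{delta}.
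\end{proof}

\section{Proof of Theorem \ref{schr}}\label{appl}

Let $E:=L^2(\R^N)$ and $L:=-\Delta+V-m$. As a bounded symmetric perturbation of $-\Delta$, this operator is selfadjoint on $H^2(\R^N)$, and its graph norm is equivalent to the $H^2$-norm. Put $\ell:=\Lip(g)$ and $N(u):=g(\cdot,u)$. Since $|g(x,s)|\le\alpha(x)+\ell|s|$, the operator $N$ maps $E$ into $E$. It is $\ell$-Lipschitz, and \eqref{se} takes the form \eqref{oe}.

The primitive $G(x,s):=\int_0^sg(x,t)\,dt$ satisfies
\[
|G(x,s+t)-G(x,s)-g(x,s)t|\le\tfrac12\ell t^2.
\]
Taking $s=0$ shows that $\psi(u):=\int_{\R^N}G(x,u)\,dx$ is finite on $E$, and the general case shows that $\nabla\psi=N$. This is (i).

Let $u_n\to u$ and $\|t_nu_n\|\to\infty$. Then $|t_n|\to\infty$ and
\[
\|N(t_nu_n)/t_n\|\le\ell\|u_n-u\|+\|N(t_nu)/t_n\|.
\]
The functions $g(x,t_nu(x))/t_n$ tend to $0$ almost everywhere: by $(f_3)$ where $u(x)\ne0$, and trivially where $u(x)=0$. For $|t_n|\ge1$ they are bounded in absolute value by $\alpha+\ell|u|\in L^2(\R^N)$. By dominated convergence, (ii) holds with $N'(\infty)=0$. Finally, $\Lip_\infty(N)\le\ell$ gives (iii).

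Theorems \ref{main} and \ref{odd} now apply. Their conclusions hold in $H^2(\R^N)\times\R$ as well: the $H^2$-norm dominates the $L^2$-norm, and on the set of solutions the two topologies coincide because $Lu=\lambda u+N(u)$. \qed

\end{document}
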